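\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intropure}{Theorem \ref{thmpure}}
\newtheorem*{introbound}{Corollary \ref{corbound}}
\newtheorem*{introeff}{Theorem \ref{thmeff}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Purity of Polynomial Subrings is Undecidable}
\author{Claude}
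\date{Autonomous unpublished manuscript}

\begin{abstract} A ring map is pure if it remains injective after tensoring with any module; these are the maps along which modules descend. A polynomial ring over a field is pure, and even a direct summand, in each of its module-finite extensions. We prove that for finitely generated extensions neither property can be tested by an algorithm. More precisely, there is a factorial hypersurface ring over $\bb{Q}$ in which one cannot decide whether three given algebraically independent elements generate a pure subring, or a direct summand. The proof stores the configurations of a counter machine in the monomials of a top local cohomology module. Reading the same construction as a cocycle in an Amitsur complex, we also prove that one cannot decide whether an equivalence relation on affine space comes from a morphism.
\end{abstract}
\maketitle

\section{Introduction}

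This paper answers the following question: given a map $A\to B$ of finitely generated $\bb{Q}$-algebras, can one decide whether $A$ is a pure subring of $B$, or a direct summand of $B$? Gr\"obner bases decide whether such a map is injective, surjective, finite or flat, and it is natural to expect the same for purity. We know of no earlier treatment of the question. The answer is negative, even when $A$ is a polynomial ring in three variables.

Recall that $A\to B$ is \textit{pure} if $N\to N\otimes_A B$ is injective for every $A$-module $N$, and that $A$ is a \textit{direct summand} of $B$ if some $A$-linear map $B\to A$ sends $1$ to $1$. Direct summands are pure. By a theorem of Olivier, the pure maps are exactly the effective descent morphisms for modules (\cite{Oli}, \cite{Mes}, \cite[Tag 08WE]{Sta}). If $A\to B$ is pure then every ideal $I$ of $A$ is \textit{contracted}, that is $IB\cap A=I$. For $A=k[x_1,\cdots,x_d]$ a polynomial ring, this implies in turn the condition of the next

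\begin{definition*} Elements $x_1,\cdots,x_d$ of a ring $B$ satisfy the monomial condition if
\[(x_1\cdots x_d)^j\notin(x_1^{j+1},\cdots,x_d^{j+1})B\quad\textrm{for all }j\geq 0.\]
\end{definition*}

Our main result applies to all of these properties at once.

\begin{intropure} There is a polynomial $G\in\bb{Q}[t_1,\cdots,t_N]$ such that $B=\bb{Q}[t_1,\cdots,t_N]/(G)$ is a unique factorization domain with the following property. Given algebraically independent elements $f_1,f_2,f_3\in B$, it is undecidable whether $\bb{Q}[f_1,f_2,f_3]$ is a direct summand of $B$, whether it is pure in $B$, whether all of its ideals are contracted from $B$, and whether $f_1,f_2,f_3$ satisfy the monomial condition.
\end{intropure}

\noindent For each $j$, the monomial condition asks a question about ideal membership, which can be answered. So the difficulty is that one never knows when to stop:

\begin{introbound} Let $B$ be as above. For $f_1,f_2,f_3\in B$ violating the monomial condition, the least $j$ with $(f_1f_2f_3)^j\in(f_1^{j+1},f_2^{j+1},f_3^{j+1})B$ is not bounded by any computable function of the degrees of polynomials representing the $f_i$.
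\end{introbound}

\noindent Subrings in one variable can be handled by an algorithm (Remark \ref{remlimits}). We do not know what happens for two variables, and our proof does not treat polynomial subrings in positive characteristic. Over a nonreduced base, purity is undecidable in every characteristic (Proposition \ref{propdual}).

Descent raises a second decision problem. An \textit{equivalence relation} on a $k$-scheme $X$ is a closed subscheme $Z\subset X\times_k X$ such that $Z(T)$ is an equivalence relation on the set $X(T)$ for every $k$-scheme $T$. It is \textit{effective} if $Z=X\times_Y X$ for some morphism of $k$-schemes $X\to Y$. The construction behind Theorem \ref{thmpure} also gives

\begin{introeff} Let $k$ be a prime field. There is an integer $N$ such that no algorithm decides whether an equivalence relation on $\bb{A}^N_k$, given by generators of its ideal, is effective.
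\end{introeff}

Purity matters because good properties pass to pure subrings, as in the theorems of Hochster and Roberts (\cite{HoRo}) and of Boutot (\cite{Bou}). The monomial condition was introduced by Hochster, who proved that a regular ring containing a field is a direct summand of each of its module-finite extensions (\cite{Ho1}). Andr\'e removed the assumption that the ring contains a field (\cite{And}). Algebras that are finitely generated but not finite were studied by Hochster in his theory of solid closure (\cite{Ho2}). A computation made in that context by Roberts (\cite{Rob}), recalled as Theorem \ref{roberts}, is essential to our proof. As for equivalence relations, Raicu proved that the torus-invariant ones on affine toric varieties are always effective. He also gave noneffective examples on $\bb{A}^2$, and related effectivity to the first cohomology of the Amitsur complex (\cite{Rai} and the appendix to \cite{Kol}). We use this relation in Section \ref{equivs}.

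On the algorithmic side, see \cite{ShSw} and \cite{Ess} for tests of other properties of ring maps, and \cite{Poo} for a survey of undecidable problems. Turning a counter machine into the presentation of a module is a standard technique (see \cite{KhSa}, and \cite{Umi} for differential algebras). It cannot work directly over a polynomial ring, where submodule membership is decidable. Here the machine runs in local cohomology, where it is able to test a counter for zero.

Section \ref{prelim} collects what we need about local cohomology and counter machines. In Section \ref{machine} we construct a module whose local cohomology simulates a machine. Theorem \ref{thmpure} and its corollary are proved in Section \ref{purity}, and Theorem \ref{thmeff} in Section \ref{equivs}.

\section{Preliminaries}\label{prelim}

\subsection{Top local cohomology}\label{toplc} Throughout, $k$ is a field, rings are commutative $k$-algebras, and unadorned tensor products are over $k$. Let $\x=(x_1,\cdots,x_d)$ be a sequence in a ring $C$. For a $C$-module $M$ we write
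\[H_{\x}(M)=\operatorname{coker}\Big(\bigoplus_{i=1}^d M_{x_1\cdots\widehat{x_i}\cdots x_d}\longrightarrow M_{x_1\cdots x_d}\Big).\]
In the Noetherian case this is the local cohomology module $H^d_{(\x)}(M)$. We write $[m/\x^{\alpha}]$ for the class of a fraction and put $\1=(1,\cdots,1)$. The class $[m/\x^{\alpha}]$ is zero if some $\alpha_i\leq 0$. The following facts are standard.
\begin{enumerate}
\item[i)] $H_{\x}(M)=H_{\x}(C)\otimes_C M$, so $H_{\x}$ is right exact. It does not change if the $x_i$ are replaced by positive powers.
\item[ii)] If $\z$ is a sequence in a ring $C'$ and $M'$ is a $C'$-module, then $H_{\x,\z}(M\otimes M')=H_{\x}(M)\otimes H_{\z}(M')$.
\item[iii)] $[m/\x^{\1}]=0$ if and only if $(x_1\cdots x_d)^jm\in(x_1^{j+1},\cdots,x_d^{j+1})M$ for some $j\geq 0$.
\item[iv)] If $\X=(X_1,\cdots,X_d)$ are the variables of the polynomial ring $k[\X]$, then $H_{\X}(k[\X])$ has as a basis the monomials $[1/\X^{\alpha}]$ with all $\alpha_i\geq 1$.
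\end{enumerate}

We regard $M$ as a $k[\X]$-module by letting $X_i$ act as $x_i$.

\begin{definition*} Let $m\in M$. The triple $(M,m,\x)$ is split if some $k[\X]$-linear map $\rho:M\to k[\X]$ has $\rho(m)=1$. It is degenerate if $[m/\x^{\1}]=0$ in $H_{\x}(M)$. We abbreviate $(C,1,\x)$ to $(C,\x)$.
\end{definition*}

Thus $(C,\x)$ is split when $k[\X]$ is a direct summand of $C$, and degenerate when the monomial condition fails. By iii), a split triple is not degenerate. The converse holds in a finely graded situation, by a version of an argument in \cite{Ho1}.

\begin{lemma}\label{lmgraded} Suppose that $C$ and $M$ are $\bb{Z}^d$-graded, that $m$ and the $x_i$ are homogeneous, and that the degrees of the $x_i$ are linearly independent. If $(M,m,\x)$ is not degenerate, then it is split. Moreover, $\rho$ can be chosen to kill all homogeneous elements whose degree lies outside $\deg m+\sum_i\bb{N}\deg x_i$.
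\end{lemma}

\begin{proof} Choose a linear form $\lambda$ on $H_{\x}(M)$ that takes the value $1$ on $[m/\x^{\1}]$ and vanishes on the graded pieces of all other degrees. Put
\[\rho(m')=\sum_{\alpha\in\bb{N}^d}\lambda\big([m'/\x^{\alpha+\1}]\big)\X^{\alpha}.\]
If $m'$ is homogeneous, the term indexed by $\alpha$ vanishes unless $\deg m'=\deg m+\sum\alpha_i\deg x_i$, and this holds for at most one $\alpha$. Hence $\rho$ takes values in $k[\X]$, it satisfies $\rho(m)=1$, and it has the stated vanishing property. In $\rho(x_im')$ the terms with $\alpha_i=0$ vanish, and the others add up to $X_i\rho(m')$.
\end{proof}

\subsection{Counter machines} A \textit{two-counter machine} has a finite set of states. A \textit{configuration} is a pair $(q,c)$, with $q$ a state and $c=(c_1,c_2)\in\bb{N}^2$. Write $\iota_1,\iota_2$ for the standard basis of $\bb{Z}^2$. Each state $q$ is of one of three kinds:
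\begin{itemize}
\item an \textit{increment} $(i,q')$, which sends $(q,c)$ to $(q',c+\iota_i)$;
\item a \textit{test} $(i,q',q'')$, which sends $(q,c)$ to $(q',c)$ if $c_i=0$, and to $(q'',c-\iota_i)$ if $c_i>0$;
\item a \textit{halting} state, in which the machine stops.
\end{itemize}
By a theorem of Minsky (\cite[Chapter 14]{Min}), there are a two-counter machine and a state $q_0$ for which the set
\[\mc{H}=\{n\in\bb{N}:\textrm{the machine stops when started at }(q_0,(n,0))\}\]
is not recursive. We fix such a machine for the rest of the paper.

\section{Counter machines in local cohomology}\label{machine}

Let $R=k[s,t,u,v]$, graded by $\deg s=\deg u=(1,0)$ and $\deg t=\deg v=(0,1)$. Put
\[\theta=stuv,\qquad U_1=u/s,\qquad U_2=v/t.\]
The elements $\theta$ and $\theta U_i^{\pm 1}$ belong to $R$ and have degree $(2,2)$. We define a graded $R$-module $M$ as follows. It has a generator $e_q$ for each state $q$, and a further generator $e_{\hat q}$ for each test $q$, all of degree $(0,0)$. The relations are
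\begin{equation}\label{relM}
\begin{array}{ll}
\theta(e_q-U_ie_{q'})&\textrm{for an increment }q=(i,q'),\\[2pt]
\theta(e_{\hat q}-U_ie_{q'}),\quad\theta(e_q-e_{q'}+U_i^{-1}e_{\hat q}-U_i^{-1}e_{q''})&\textrm{for a test }q=(i,q',q''),\\[2pt]
\theta e_q&\textrm{for a halting state }q.
\end{array}
\end{equation}
For $n\in\bb{N}$ we set
\[m_n=u^{n+1}v\,e_{q_0}\in M,\qquad\eta_n=[m_n/s^{n+1}t]\in H_{s,t}(M).\]

\begin{theorem}\label{thmmachine} Over any field $k$, we have $\eta_n=0$ if and only if $n\in\mc{H}$.
\end{theorem}

\begin{proof} For $c\in\bb{Z}^2$ with $c_1,c_2\geq -1$, let $\langle c\rangle$ be the class of $U_1^{c_1+1}U_2^{c_2+1}$ in $H_{s,t}(R)$. It is zero if $c_1=-1$ or $c_2=-1$. The $\langle c\rangle$ with $c\in\bb{N}^2$ form a basis of the piece of degree $(0,0)$. The piece of degree $(-2,-2)$ has as a basis the classes of the monomials
\[\theta^{-1}U_1^{c_1+1}U_2^{c_2+1}=s^{-c_1-2}t^{-c_2-2}u^{c_1}v^{c_2},\qquad c\in\bb{N}^2.\]
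Multiplication by $\theta$ sends the monomial indexed by $c$ to $\langle c\rangle$, and multiplication by $\theta U_i^{\pm1}$ sends it to $\langle c\pm\iota_i\rangle$.

Write $[q,c]=\langle c\rangle e_q$ and $[\hat q,c]=\langle c\rangle e_{\hat q}$. By right exactness, the piece of degree $(0,0)$ of $H_{s,t}(M)$ is the vector space generated by these symbols for $c\in\bb{N}^2$, subject to the following relations for all $c\in\bb{N}^2$:
\[
\begin{array}{ll}
[q,c]=[q',c+\iota_i]&\textrm{for an increment},\\[2pt]
[\hat q,c]=[q',c+\iota_i],\quad[q,c]=[q',c]-[\hat q,c-\iota_i]+[q'',c-\iota_i]&\textrm{for a test},\\[2pt]
[q,c]=0&\textrm{for a halting state}.
\end{array}
\]
Use the first relation of each test to eliminate the symbols $[\hat q,c]$, and consider the second one. If $c_i=0$, its last two terms vanish and it reads $[q,c]=[q',c]$. If $c_i>0$, then $[\hat q,c-\iota_i]=[q',c]$ and it reads $[q,c]=[q'',c-\iota_i]$.

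So our vector space is generated by the configurations, and the relations say exactly that a configuration equals its successor and that halting configurations are zero. The class $\eta_n$ is $[q_0,(n,0)]$, so it vanishes if $n\in\mc{H}$. On the other hand, assign the value $1$ to the configurations from which the machine never stops, and $0$ to all others. This respects the relations, so it defines a linear form. If $n\notin\mc{H}$, this form takes the value $1$ on $\eta_n$.
\end{proof}

One more variable lets us keep the element of the module fixed, so that only the sequence depends on $n$. Put
\[R'=R[w],\qquad M'=M\otimes_RR',\qquad m'=wv\,e_{q_0},\qquad\z_n=(s^{n+1},\,t,\,w-u^{n+1}).\]

\begin{corollary}\label{cormodule} The triple $(M',m',\z_n)$ is degenerate if $n\in\mc{H}$, and split if $n\notin\mc{H}$.
\end{corollary}

\begin{proof} Let $w'=w-u^{n+1}$. Then $M'=M\otimes k[w']$ and $m'=m_n+w'v\,e_{q_0}$. By \ref{toplc}.ii), we have $[m'/\z_n^{\1}]=\eta_n\otimes[1/w']$, which vanishes if $n\in\mc{H}$.

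If $n\notin\mc{H}$, Lemma \ref{lmgraded} applies to $(M,m_n,(s^{n+1},t))$. It gives $\rho$ with $\rho(m_n)=1$. It also gives $\rho(v\,e_{q_0})=0$, because $v\,e_{q_0}$ has degree $(0,1)$ while $m_n$ has degree $(n+1,1)$. Hence $\rho\otimes\mathrm{id}_{k[w']}$ sends $m'$ to $1$.
\end{proof}

\section{Undecidability of purity}\label{purity}

The goal of this section is the following

\begin{theorem}\label{thmpure} There is a polynomial $G\in\bb{Q}[t_1,\cdots,t_N]$ such that $B=\bb{Q}[t_1,\cdots,t_N]/(G)$ is a unique factorization domain with the following property. Given algebraically independent elements $f_1,f_2,f_3\in B$, it is undecidable whether $\bb{Q}[f_1,f_2,f_3]$ is a direct summand of $B$, whether it is pure in $B$, whether all of its ideals are contracted from $B$, and whether $f_1,f_2,f_3$ satisfy the monomial condition.
\end{theorem}

What remains is to pass from a module with a marked element to an algebra, whose marked element has to be $1$. This is easy if the base ring may have nilpotents, and we treat that case first.

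\subsection{The case of a nonreduced base} Let $A=k[X_1,X_2,X_3,\e]/(\e^2)$, and let $C=R'\oplus M'$ be the ring in which $M'$ is an ideal of square zero. Define $\varphi_n:A\to C$ by $\X\mapsto\z_n$ and $\e\mapsto m'$.

\begin{proposition}\label{propdual} Over any field, $\varphi_n$ makes $A$ a direct summand of $C$ if $n\notin\mc{H}$, and $\varphi_n$ is not pure if $n\in\mc{H}$.
\end{proposition}

\begin{proof} If $\rho$ splits $(M',m',\z_n)$, then $(r,\mu)\mapsto\rho(rm')+\rho(\mu)\e$ is an $A$-linear map $C\to A$ sending $1$ to $1$. If the triple is degenerate, then for some $j$ the ideal $(X_1^{j+1},X_2^{j+1},X_3^{j+1})$ does not contain $(X_1X_2X_3)^j\e$, while its extension to $C$ does. Now apply Corollary \ref{cormodule}.
\end{proof}

\subsection{The case of a polynomial base} For the rest of the section $k$ has characteristic zero. We proceed in three steps, each of which preserves both the property of being split and that of being degenerate.

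\begin{itemize}
\item We replace the module by an algebra. The part of $\e$ is played by an element $\Phi$ of an auxiliary ring, such that the monomial condition fails modulo $\Phi$ but holds modulo $\Phi^2$.
\item We replace the algebra by a factorial hypersurface, at the cost of a longer sequence.
\item We shorten the sequence to three elements, without changing the ring.
\end{itemize}

The first step uses the theorem of Roberts. Let
\[P=k[x_1,x_2,x_3,y_1,y_2,y_3],\qquad F=(x_1x_2x_3)^2-y_1x_1^3-y_2x_2^3-y_3x_3^3.\]

\begin{theorem}[\cite{Rob}]\label{roberts} If $k$ has characteristic zero, then $H^3_{(x_1,x_2,x_3)}(P/FP)\neq 0$.
\end{theorem}

\begin{lemma}\label{lmphi} Let $\x=(x_1,x_2,x_3)$. There is a power $\Phi$ of $F$ such that $(P/\Phi P,\x)$ is degenerate and $(P/\Phi^2P,\x)$ is split.
\end{lemma}

\begin{proof} Put $H=H_{\x}(P)$ and $\sigma=[1/\x^{\1}]\in H$. For $g\in P$ we have $H_{\x}(P/gP)=H/gH$, so $(P/gP,\x)$ is degenerate exactly when $\sigma\in gH$. Note that $\sigma=F\cdot[1/(x_1x_2x_3)^3]\in FH$.

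The partial derivatives $\partial_i=\partial/\partial x_i$ act on $H$, and $\partial_i(F^{j+1}H)\subset F^jH$ by the Leibniz rule. So the $P$-submodule $H'=\bigcap_jF^jH$ is stable under the $\partial_i$. In characteristic zero $\partial^{\alpha}\sigma$ is a nonzero scalar multiple of $[1/\x^{\alpha+\1}]$, and these classes generate $H$ over $P$. If $\sigma$ were in $H'$ we would get $H=H'\subset FH$, contradicting Theorem \ref{roberts}.

Hence there is a largest $\kappa\geq 1$ with $\sigma\in F^{\kappa}H$. Take $\Phi=F^{\kappa}$. Then $(P/\Phi P,\x)$ is degenerate, and $(P/\Phi^2P,\x)$ is not. Give the $x_i$ the standard basis vectors of $\bb{Z}^3$ as degrees, and let $\deg y_i=(2,2,2)-3\deg x_i$. Then $F$ is homogeneous, so $(P/\Phi^2P,\x)$ is split by Lemma \ref{lmgraded}.
\end{proof}

\begin{lemma}\label{lmalg} Let $L$ be a module over a ring $S$, let $\ell\in L$, and let $\z$ be a sequence in $S$. Put
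\[C=(P\otimes\Sym_SL)/(\Phi\otimes 1-1\otimes\ell).\]
If $(L,\ell,\z)$ is split (resp.\ degenerate), then so is $(C,(x_1,x_2,x_3,\z))$.
\end{lemma}

\begin{proof} Suppose that $(L,\ell,\z)$ is degenerate. By Lemma \ref{lmphi} we can write $[1/\x^{\1}]=\Phi\tau$ with $\tau\in H_{\x}(P)$. The module $H_{\x,\z}(C)$ is the quotient of $H_{\x}(P)\otimes H_{\z}(\Sym_SL)$ by the multiples of $\Phi\otimes1-1\otimes\ell$. In this quotient
\[[1/\x^{\1}]\otimes[1/\z^{\1}]=\Phi\tau\otimes[1/\z^{\1}]=\tau\otimes[\ell/\z^{\1}]=0.\]

Suppose now that $\beta:L\to k[\boldsymbol{Z}]$ splits $(L,\ell,\z)$. Lemma \ref{lmphi} provides a $k[\X]$-linear map $\alpha:P\to k[\X]$ with $\alpha(1)=1$ and $\alpha(\Phi^2P)=0$. Define a $k[\X,\boldsymbol{Z}]$-linear map $\rho:P\otimes\Sym_SL\to k[\X,\boldsymbol{Z}]$ by
\[\rho(g\otimes h)=\begin{cases}\alpha(g)\,\beta(h\ell)&\textrm{if }h\in\Sym^0L=S,\\ \alpha(\Phi g)\,\beta(h)&\textrm{if }h\in\Sym^1L=L,\\ 0&\textrm{if }h\in\Sym^iL,\ i\geq 2.\end{cases}\]
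We claim that $\rho(\Phi g\otimes h)=\rho(g\otimes h\ell)$. For $h\in S$, both sides equal $\alpha(\Phi g)\beta(h\ell)$. For $h\in L$, the left side is $\alpha(\Phi^2g)\beta(h)=0$, and the right side is zero by definition. In higher degrees both sides are zero. So $\rho$ factors through $C$, and $\rho(1)=\alpha(1)\beta(\ell)=1$.
\end{proof}

The second step is a variant of the Cayley trick.

\begin{lemma}\label{lmhyp} Let $Q$ be a polynomial ring over $k$ in finitely many variables, $\x$ an algebraically independent sequence in $Q$, and $g_1,\cdots,g_r\in Q$ elements that are not all zero. Put $C=Q/(g_1,\cdots,g_r)$. For $c\geq 2$, take new variables $\boldsymbol{p}=(p_1,\cdots,p_r)$, $\boldsymbol{a}=(a_1,\cdots,a_c)$, $\boldsymbol{b}=(b_1,\cdots,b_c)$, and put
\[G=\sum_{i=1}^rp_ig_i+\sum_{j=1}^ca_jb_j,\qquad B=Q[\boldsymbol{p},\boldsymbol{a},\boldsymbol{b}]/(G).\]
Then $B$ is a unique factorization domain in which the sequence $(\x,\boldsymbol{p},\boldsymbol{a})$ is algebraically independent. If $(C,\x)$ is split (resp.\ degenerate), then so is $(B,(\x,\boldsymbol{p},\boldsymbol{a}))$.
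\end{lemma}

\begin{proof} A polynomial $ab+h$ is irreducible if $h$ is nonzero and does not involve the variables $a,b$. This applies to $G$ and to $G-a_1b_1$, so $B$ is a domain and $a_1$ is a prime element of $B$. Solving for $b_1$ shows that $B[1/a_1]$ is a localization of the polynomial ring in the remaining variables. This proves the algebraic independence, and $B$ is factorial by Nagata's criterion.

Sending the $b_j$ to zero gives a homomorphism $B\to C[\boldsymbol{p},\boldsymbol{a}]$. If $\rho$ splits $(C,\x)$, we compose this homomorphism with $\rho\otimes\mathrm{id}_{k[\boldsymbol{p},\boldsymbol{a}]}$ to split $(B,(\x,\boldsymbol{p},\boldsymbol{a}))$.

If $(C,\x)$ is degenerate, then $[1/\x^{\1}]=\sum_ig_ih_i$ with $h_i\in H_{\x}(Q)$. Consider
\[\tau=\sum_{i=1}^rh_i\otimes[1/p_i\boldsymbol{p}^{\1}]\otimes[1/\boldsymbol{a}^{\1}]\in H_{\x,\boldsymbol{p},\boldsymbol{a}}(Q[\boldsymbol{p},\boldsymbol{a},\boldsymbol{b}]).\]
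Each $a_j$ kills $\tau$. The product $p_j[1/p_i\boldsymbol{p}^{\1}]$ equals $[1/\boldsymbol{p}^{\1}]$ if $j=i$, and is zero otherwise. Therefore $G\tau=[1/\x^{\1}]\otimes[1/\boldsymbol{p}^{\1}]\otimes[1/\boldsymbol{a}^{\1}]$, and this class vanishes modulo $G$.
\end{proof}

For the third step we use the maximal minors of a generic $2\times 3$ matrix. Hochster observed that their third local cohomology module is nonzero in characteristic zero, and Walther identified it with the injective hull of the residue field at the origin (\cite{Wal}). We prove the part of this that we need.

\begin{lemma}\label{lmshort} Let $\x=(x_1,\cdots,x_d)$, $d\geq 6$, be a sequence in a ring $B$. Let $\x'$ be the sequence of length $d-3$ obtained by replacing $x_1,\cdots,x_6$ with the three $2\times 2$ minors of $\left(\begin{smallmatrix}x_1&x_2&x_3\\x_4&x_5&x_6\end{smallmatrix}\right)$. If $(B,\x)$ is split (resp.\ degenerate, resp.\ $\x$ is algebraically independent), then the same holds with $\x'$ in place of $\x$.
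\end{lemma}

\begin{proof} Let $S=k[X_1,\cdots,X_d]$, and let $\X'=(\Delta_1,\Delta_2,\Delta_3,X_7,\cdots,X_d)$ be obtained from $\X$ in the same way. We choose the order and the signs of the minors so that
\begin{equation}\label{laplace}
X_1\Delta_1+X_2\Delta_2+X_3\Delta_3=0=X_4\Delta_1+X_5\Delta_2+X_6\Delta_3.
\end{equation}
By classical invariant theory, $\X'$ is algebraically independent and generates the ring of invariants of $SL_2$ acting on the matrix by left multiplication. In characteristic zero the Reynolds operator is a $k[\X']$-linear retraction $S\to k[\X']$. This proves the assertions about splitting and independence.

Put $\sigma=[1/\X^{\1}]\in H_{\X}(S)$ and $\sigma'=[1/(\X')^{\1}]\in H_{\X'}(S)$. Every variable kills $\sigma'$. This is clear for $X_7,\cdots,X_d$. For $X_1$, write $X_1\sigma'=[X_1\Delta_1/\Delta_1(\X')^{\1}]$ and substitute $X_1\Delta_1=-X_2\Delta_2-X_3\Delta_3$. In each of the two resulting fractions one of $\Delta_2,\Delta_3$ cancels from the denominator, so both classes are zero. The variables $X_2,\cdots,X_6$ are treated in the same way, using (\ref{laplace}).

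The partial derivatives act on $H_{\X}(S)$ and on $H_{\X'}(S)$, and the elements $\partial^{\alpha}\sigma$ form a basis of $H_{\X}(S)$. Define a $k$-linear map $\psi:H_{\X}(S)\to H_{\X'}(S)$ by $\psi(\partial^{\alpha}\sigma)=\partial^{\alpha}\sigma'$. The commutator $[\partial^{\alpha},X_i]$ is a polynomial in the partial derivatives, and $X_i$ kills both $\sigma$ and $\sigma'$. Hence $\psi$ is $S$-linear. Tensoring over $S$ with $B$ gives a map $H_{\x}(B)\to H_{\x'}(B)$ that takes $[1/\x^{\1}]$ to $[1/(\x')^{\1}]$. So if the first class vanishes, the second does too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpure}] Take $k=\bb{Q}$ and put
\[C=(P\otimes\Sym_{R'}M')/(\Phi\otimes 1-1\otimes m'),\qquad\x_n=(x_1,x_2,x_3,s^{n+1},t,w-u^{n+1}).\]
By Corollary \ref{cormodule} and Lemma \ref{lmalg}, $(C,\x_n)$ is degenerate for $n\in\mc{H}$ and split for $n\notin\mc{H}$.

Write $C=Q/(g_1,\cdots,g_r)$. Here $Q$ is the polynomial ring on the variables of $P$ and $R'$ and the symbols $e_q,e_{\hat q}$, and the $g_i$ are the relations (\ref{relM}) together with $\Phi-wv\,e_{q_0}$. This presentation does not depend on $n$, and $\x_n$ is algebraically independent in $Q$. Apply Lemma \ref{lmhyp}, with $c\geq 2$ chosen so that $3$ divides $6+r+c$. We obtain a factorial hypersurface $B$, independent of $n$, together with the sequences $(\x_n,\boldsymbol{p},\boldsymbol{a})$ of length $6+r+c$. Repeated use of Lemma \ref{lmshort} shortens them to algebraically independent triples $\boldsymbol{f}_n$ in $B$.

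The triple $\boldsymbol{f}_n$ is computable from $n$, since it arises by substituting $(\x_n,\boldsymbol{p},\boldsymbol{a})$ into three fixed polynomials. If $n\notin\mc{H}$ then $(B,\boldsymbol{f}_n)$ is split, so all four properties in the theorem hold. If $n\in\mc{H}$ then $(B,\boldsymbol{f}_n)$ is degenerate, so all four fail. An algorithm for any one of them would decide membership in $\mc{H}$.
\end{proof}

\begin{corollary}\label{corbound} Let $B$ be as above. For $f_1,f_2,f_3\in B$ violating the monomial condition, the least $j$ with $(f_1f_2f_3)^j\in(f_1^{j+1},f_2^{j+1},f_3^{j+1})B$ is not bounded by any computable function of the degrees of polynomials representing the $f_i$.
\end{corollary}

\begin{proof} Such a bound would reduce the monomial condition to finitely many ideal membership tests.
\end{proof}

\begin{remark}\label{remlimits} We note three limits of the construction.

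(a) A map $\bb{Q}[X]\to B$ is pure if and only if the quotient of $B$ by its $\bb{Q}[X]$-torsion is faithfully flat. For finitely generated $B$ this can be checked by elimination.

(b) The equation $G$ cannot be dispensed with. If $B$ is a polynomial ring over $\bb{Q}$, one can compute a presentation of $H_{\x}(B)$ over the Weyl algebra (\cite{Wal}), and so decide whether $[1/\x^{\1}]$ vanishes.

(c) No element like $\Phi$ exists in characteristic $p$. If $\sigma=[1/\x^{\1}]$ is divisible by $\Phi$, then applying Frobenius and multiplying by $(x_1\cdots x_d)^{p-1}$ shows that $\sigma$ is divisible by $\Phi^p$.
\end{remark}

\section{Effectivity of equivalence relations}\label{equivs}

In this section the characteristic of $k$ is arbitrary. We first show that an equivalence relation on an affine scheme of finite type can be extended to an ambient affine space. Let $Q$ be the coordinate ring of $\bb{A}^N_k$. We write $\x,\y,\z$ for the coordinates on the factors of $\bb{A}^N\times\bb{A}^N\times\bb{A}^N$, and we call a polynomial $b(\x)-b(\y)$ a \textit{difference}.

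\begin{lemma}\label{lmextend} Let $Z$ be an equivalence relation on a closed subscheme $X\subset\bb{A}^N$, and let $Z'\subset\bb{A}^N\times\bb{A}^N$ be the scheme theoretic union of $Z$ and the diagonal. Then $Z'$ is an equivalence relation. If $Z'$ is effective, so is $Z$. If $Z=X\times_YX$ with $Y$ affine, then $Z'$ is effective.
\end{lemma}

\begin{proof} Let $J\subset Q$ be the ideal of $X$. Let $I$ and $I_{\Delta}$ be the ideals of $Z$ and of the diagonal in $Q\otimes Q$, and put $I'=I\cap I_{\Delta}$. If $h\in I$, then $h(\y,\y)\in J(\y)$ by reflexivity, and $h-h(\y,\y)\in I'$. Hence
\begin{equation}\label{eqI}
I=I'+J(\y),\quad\textrm{and likewise}\quad I=I'+J(\x).
\end{equation}
We also have $J(\y)I_{\Delta}\subset I'$ and $J(\x)I_{\Delta}\subset I'$.

Reflexivity and symmetry of $Z'$ are clear. For transitivity, take $g\in I'$ and put $\mathfrak{a}=I'(\x,\y)+I'(\y,\z)$. By the transitivity of $Z$ and (\ref{eqI}), we have $g(\x,\z)\equiv h$ modulo $\mathfrak{a}$, for some $h$ in the ideal generated by $J(\y)$. Modulo $\mathfrak{a}$, the ideal $J(\y)$ kills all the $x_i-y_i$ and $y_i-z_i$, so $h\equiv h(\y,\y,\y)$. But $h(\y,\y,\y)=0$, since $g(\x,\z)$ and the elements of $\mathfrak{a}$ vanish on the small diagonal. Thus $g(\x,\z)\in\mathfrak{a}$.

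By (\ref{eqI}), $Z'\cap(X\times X)=Z$. So a morphism inducing $Z'$ restricts to one inducing $Z$.

Finally, let $Z=X\times_YX$ with $Y$ affine. Then $I$ is generated by $J(\x)$, $J(\y)$ and differences. Let $I''\subset I'$ be the ideal generated by all the differences in $I$. It contains $j(\x)-j(\y)$ for $j\in J$, so $I=I''+J(\x)$. It also contains $J(\x)I_{\Delta}$, because for $j\in J$ and $b\in Q$
\[j(\x)\big(b(\x)-b(\y)\big)=\big((jb)(\x)-(jb)(\y)\big)-\big(j(\x)-j(\y)\big)b(\y).\]
Thus any $g\in I'$ is congruent modulo $I''$ to an element $h$ of the ideal generated by $J(\x)$, and $h\equiv h(\x,\x)=0$. So $I'=I''$ is generated by finitely many differences $b_i(\x)-b_i(\y)$, and the $b_i$ define a morphism inducing $Z'$.
\end{proof}

\begin{theorem}\label{thmeff} Let $k$ be a prime field. There is an integer $N$ such that no algorithm decides whether an equivalence relation on $\bb{A}^N_k$, given by generators of its ideal, is effective.
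\end{theorem}

\begin{proof} Let $R$ and $M$ be as in Section \ref{machine}, and let $D=R\oplus M$, with $M$ an ideal of square zero. With $\e$ a new variable, put
\[X_1=\Spec D_s[\e],\qquad X_2=\Spec D_t[\e],\qquad X_3=\Spec R[\e],\qquad X=X_1\sqcup X_2\sqcup X_3.\]
A point of $X_i$ with values in a ring $\Lambda$ is a pair $(\delta,\lambda)$, with $\delta:D\to\Lambda$ a homomorphism and $\lambda\in\Lambda$. For $i=1,2,3$ respectively, we require that $\delta(s)$ be a unit, that $\delta(t)$ be a unit, or that $\delta(M)=0$.

Fix $n$ and let $\omega=m_n/s^{n+1}t\in M_{st}$. Put $\omega_{12}=\omega$, $\omega_{21}=-\omega$, and $\omega_{ij}=0$ for all other pairs. We call $(\delta,\lambda)\in X_i(\Lambda)$ and $(\delta',\lambda')\in X_j(\Lambda)$ equivalent if
\[\delta=\delta'\quad\textrm{and}\quad\lambda'-\lambda=\delta(\omega_{ij}).\]
These conditions define a closed subscheme $Z_n\subset X\times X$, whose equations can be written down from $n$. Whenever $\delta$ comes from points of $X_i$, $X_j$ and $X_l$, we have $\delta(\omega_{ij})+\delta(\omega_{jl})=\delta(\omega_{il})$. Indeed, this is clear for $i,j,l\in\{1,2\}$, and if one of the indices is $3$ then all terms vanish. In other words, $(\omega_{ij})$ is a $1$-cocycle in the Amitsur complex of $D\to D_s\times D_t\times R$. It follows that $Z_n$ is an equivalence relation.

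Suppose that $n\in\mc{H}$. By Theorem \ref{thmmachine} we can write $\omega=\mu_1-\mu_2$ with $\mu_1\in M_s$ and $\mu_2\in M_t$. Put $\mu_3=0$. The morphism $X\to\Spec D[\e]$ given on $X_i$ by $(\delta,\lambda)\mapsto(\delta,\lambda+\delta(\mu_i))$ then induces $Z_n$, and its target is affine.

Conversely, suppose that $Z_n$ is induced by a morphism $\pi:X\to Y$ to any $k$-scheme. Let $o$ be the origin of $X_3=\bb{A}^5$, and let $V$ be an affine open neighborhood of $\pi(o)$. The restriction of $Z_n$ to $X_3$ is the diagonal, so $\pi$ does not kill the tangent vector $\partial/\partial\e$ at $o$. Hence there is a function $\phi$ on $V$ whose pullback $\phi_3$ to $X_3$ satisfies $(\partial\phi_3/\partial\e)(o)\neq 0$.

Choose $h\in R[\e]$ such that $h(o)\neq 0$ and $\pi$ maps $\Spec R[\e]_h\subset X_3$ into $V$. The relation $Z_n$ identifies the closed subscheme $\Spec R_s[\e]$ of $X_1$, which has the same underlying space as $X_1$, with an open subscheme of $X_3$. The same holds for $X_2$, with $t$ in place of $s$. So $\phi$ pulls back to functions
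\[\phi_1=\phi_3+\mu_1\in D_s[\e]_h,\qquad\phi_2=\phi_3+\mu_2\in D_t[\e]_h,\]
with $\mu_1\in M_s[\e]_h$ and $\mu_2\in M_t[\e]_h$. The part of $Z_n$ in $X_1\times X_2$ gives $\phi_1(\e)=\phi_2(\e+\omega)$. Since $M^2=0$, this reads
\[\frac{\partial\phi_3}{\partial\e}\,\omega=\mu_1-\mu_2.\]
Setting $\e=0$ and clearing denominators, we find that $\eta_n\in H_{s,t}(M)$ is killed by an element of $R$ with nonzero constant term. As $\eta_n$ is homogeneous and $R$ is positively graded, $\eta_n=0$. So $n\in\mc{H}$ by Theorem \ref{thmmachine}.

Now embed $X$, which does not depend on $n$, as a closed subscheme of some $\bb{A}^N$. By Lemma \ref{lmextend}, the equivalence relation $Z_n'$ on $\bb{A}^N$ is effective if and only if $n\in\mc{H}$. Its ideal is an intersection of two explicit ideals, so generators for it can be computed from $n$. This proves the theorem.
\end{proof}

\begin{thebibliography}{KhSa}

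\bibitem[And]{And} Y. Andr\'e, \textit{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem[Bou]{Bou} J.-F. Boutot, \textit{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[Ess]{Ess} A. van den Essen, \textit{A criterion to decide if a polynomial map is invertible and to compute the inverse}, Comm. Algebra \textbf{18} (1990), 3183--3186.

\bibitem[Ho1]{Ho1} M. Hochster, \textit{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem[Ho2]{Ho2} M. Hochster, \textit{Solid closure}, Contemp. Math. \textbf{159}, Amer. Math. Soc., 1994, 103--172.

\bibitem[HoRo]{HoRo} M. Hochster and J. L. Roberts, \textit{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

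\bibitem[KhSa]{KhSa} O. G. Kharlampovich and M. V. Sapir, \textit{Algorithmic problems in varieties}, Internat. J. Algebra Comput. \textbf{5} (1995), 379--602.

\bibitem[Kol]{Kol} J. Koll\'ar, \textit{Quotients by finite equivalence relations}, with an appendix by C. Raicu, Math. Sci. Res. Inst. Publ. \textbf{59}, Cambridge Univ. Press, 2012, 227--256.

\bibitem[Mes]{Mes} B. Mesablishvili, \textit{Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof}, Theory Appl. Categ. \textbf{7} (2000), 38--42.

\bibitem[Min]{Min} M. L. Minsky, \textit{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[Oli]{Oli} J.-P. Olivier, \textit{Descente par morphismes purs}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 821--823.

\bibitem[Poo]{Poo} B. Poonen, \textit{Undecidable problems: a sampler}, arXiv:1204.0299.

\bibitem[Rai]{Rai} C. Raicu, \textit{Affine toric equivalence relations are effective}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3835--3847.

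\bibitem[Rob]{Rob} P. C. Roberts, \textit{A computation of local cohomology}, Contemp. Math. \textbf{159}, Amer. Math. Soc., 1994, 351--356.

\bibitem[ShSw]{ShSw} D. Shannon and M. Sweedler, \textit{Using Gr\"obner bases to determine algebra membership, split surjective algebra homomorphisms determine birational equivalence}, J. Symbolic Comput. \textbf{6} (1988), 267--273.

\bibitem[Sta]{Sta} The Stacks Project Authors, \textit{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Umi]{Umi} U. Umirbaev, \textit{Algorithmic problems for differential polynomial algebras}, arXiv:1509.07230.

\bibitem[Wal]{Wal} U. Walther, \textit{Algorithmic computation of local cohomology modules and the local cohomological dimension of algebraic varieties}, J. Pure Appl. Algebra \textbf{139} (1999), 303--321.

\end{thebibliography}

\end{document}
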